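# The Feynman propagator on non-trapping Lorentzian scattering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the weights for which the Feynman wave operator of a non-trapping Lorentzian scattering space is invertible, with no smallness assumption. They form an interval $(-b,b)$ with $0\le b\le\frac{n-2}2$. The interval is maximal for every such metric asymptotic to the Minkowski metric, and it is non-empty for a generic metric in each conformal class. Every value of $b$ occurs, including $0$. We also show that all these spaces are globally hyperbolic.

## 1. Introduction

In this paper we decide when the massless Feynman propagator exists on a non-trapping Lorentzian scattering space $(M,g)$ of dimension $n\ge3$. We write $c=\frac{n-2}2$ throughout.

Gell-Redman, Haber and Vasy [GHV] define this propagator by inverting $L=\rho^{-c-2}\Box_g\rho^c$ on b-Sobolev spaces of variable order and weight $l$, where $\rho$ defines the boundary at infinity. They show that this *Feynman wave operator* is Fredholm for $l$ outside a discrete set $\Lambda$. Their main theorem gives invertibility for $|l|<c-\delta$ when $g$ lies in a $\delta$-dependent neighborhood of the Minkowski metric $g_0$. We remove both the smallness and the loss $\delta$.

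**Theorem** (See Theorems 5.1 and 5.2). *Let $g_1$ be any non-trapping Lorentzian scattering metric on $\mathbb R^n$ which tends to $g_0$ at infinity. For $g_1$, and for all sc-metrics near $g_1$, the Feynman wave operator is invertible if and only if $|l|<c$.*

One would next like the propagator to exist on *every* non-trapping Lorentzian scattering space, at least for $l=0$. This is false, and our main result describes what happens instead. Let $I(g)$ be the set of weights for which the operator is invertible, and let $l_0(g)=\operatorname{dist}(0,\Lambda)$.

**Theorem** (See Theorems 4.4–4.6 and 6.2). *Let $(M,g)$ be any non-trapping Lorentzian scattering space.*

1. *Either $I(g)=(-l_0,l_0)$ with $0<l_0\le c$, or $I(g)$ is empty. It is empty exactly when $L$ has a null vector in $H_b^{\infty,0}$, or its normal family has a smooth null vector at frequency zero.*
2. *$I(g)$ is non-empty if the future and past caps at infinity have no bound frequency in common.*
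3. *$I(g)$ is non-empty on an open dense subset of the conformal class of $g$.*
4. *Every interval $(-b,b)$, $0\le b\le c$, equals $I(g)$ for some $g$ conformal to $g_0$.*

There is an explicit counterexample in $\mathbb R^{3+1}$. With $r$ the spatial radius, put
$$Q=1+t^2+5r^2,\qquad U=2+6t^2+2r^2+3t^4-5t^2r^2+5r^4 .$$
The metric $g=(U/Q^2)^{11/8}g_0$ is non-trapping, and $\Box_gU^{-3/8}=0$. This solution obstructs invertibility at every weight.

Feynman parametrices go back to Duistermaat and Hörmander [DH], and the Fredholm framework to [V1, BVW, HV]. The work closest to ours is that of Vasy and Wrochna [VW], who prove that the Feynman kernel at weight zero is smooth. For the massive equation, invertibility without smallness was proved in various settings by Gérard and Wrochna [GW], Vasy [V3], Baskin, Doll and Gell-Redman [BDG], and Molodyk and Vasy [MV]. We borrow their strategy of reducing to a causal uniqueness theorem by a commutator argument in the manner of Isozaki [Is]; see also [V2]. In the massless case, Mizutani [Mi] proves a limiting absorption principle for small perturbations of $g_0$.

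Causal uniqueness needs a boundary defining function which is timelike near the caps. This is an additional hypothesis in [HV, GHV], and in [VW] the class of spaces is expected to contain examples that are not globally hyperbolic. We show that the hypothesis always holds, so there are no such examples. For asymptotically Minkowski metrics a time function is constructed in [MV, Appendix B]. In general the caps carry a magnetic field, and we adapt the methods of Struwe [St] and Contreras [Co] for finding closed magnetic geodesics.

The paper is organized as follows. Section 2 recalls the geometry and the estimates that we quote. Section 3 treats causality and unique continuation, and Section 4 proves the general invertibility theorems. Section 5 concerns metrics asymptotic to $g_0$, and Section 6 contains the examples.

## 2. Geometry and function spaces

Let $M$ be a compact connected manifold with boundary $X$. An *sc-metric* is a metric $g$ of signature $(1,n-1)$ such that $\hat g=\rho^2g$ is smooth and non-degenerate on the b-tangent bundle. It is a *Lorentzian scattering metric* if near $X$
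$$g=v\frac{d\rho^2}{\rho^4}-\Big(\frac{d\rho}{\rho^2}\otimes\frac\alpha\rho+\frac\alpha\rho\otimes\frac{d\rho}{\rho^2}\Big)-\frac{\tilde g}{\rho^2}.\tag{2.1}$$
Here $v,\alpha,\tilde g$ are smooth and $v|_X$ vanishes simply on its zero set $S$. Moreover $\alpha=\frac12dv$ at $S$, and $\tilde g$ is positive definite on $TS$.

Fix a collar and set $x=-\log\rho$. Restricting $v,\alpha,\tilde g$ to $X$ gives the models
$$\hat g_\infty=v\,dx^2+2\,dx\,\alpha-\tilde g,\qquad g_\infty=e^{2x}\hat g_\infty$$
on $\mathbb R\times X$. We have $\alpha=\frac12dv+vA$ for a smooth one-form $A$ on $X$. Let $G$ be the dual metric of $\hat g_\infty$. From $\hat g_\infty(\partial_x,\cdot)=\frac12dv+v(dx+A)$ we get
$$\nabla v=2\partial_x+O(v),\qquad G(dv,dv)=-4v+O(v^2).\tag{2.2}$$

Let $p$ be the dual metric function of $\hat g$, and let $\Sigma\subset{}^bS^*M$ be its zero set. At the covectors $\gamma\,dv$ over $S$,
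$$H_p=4\gamma(\partial_x+\gamma\partial_\gamma).\tag{2.3}$$
These covectors form a sink $\mathcal R_+=\{\gamma>0\}$ and a source $\mathcal R_-=\{\gamma<0\}$.

We use *non-trapping* in the sense of [BVW, GHV]. Thus $\{v>0\}=C_+\sqcup C_-$ and $S=S_+\sqcup S_-$, with $S_\pm=\partial C_\pm$. Every non-radial bicharacteristic in $\Sigma$, including those over $X$, runs from $\mathcal R_-$ to $\mathcal R_+$ and has one end over each of $S_\pm$. We call $C_\pm$ the *caps* and put $C_0=\{v<0\}$.

The bicharacteristics running from $S_-$ to $S_+$ define a time orientation. By (2.3), $\partial_x$ is past directed over $\overline{C_-}$. Until Theorem 5.2, all metrics are non-trapping Lorentzian scattering metrics.

We have $L=\Box_{\hat g}+V$ with $V\in C^\infty(M;\mathbb R)$. Its normal operator and normal family are
$$N(L)=e^{(c+2)x}\Box_{g_\infty}e^{-cx},\qquad \hat N(\sigma)a=e^{i\sigma x}N(L)(e^{-i\sigma x}a),$$
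and $L-N(L)\in\rho\,\mathrm{Diff}_b^2$ in the collar.

A *Feynman order* for the weight $l$ is a function $m\in C^\infty({}^bS^*M)$ which is non-increasing along the flow in $\Sigma$ and satisfies
$$m+l<\tfrac12\ \text{ on }\mathcal R_+,\qquad m+l>\tfrac12\ \text{ on }\mathcal R_- .$$
Anti-Feynman orders are defined by reversing the flow. With $H_b^{m,l}=\rho^lH_b^m(M)$, the Feynman wave operator is
$$L:\{u\in H_b^{m,l}:Lu\in H_b^{m-1,l}\}\longrightarrow H_b^{m-1,l}.\tag{2.4}$$

As in [GHV, proof of Corollary 5.6], take a quadratic defining function $q$ of $\mathcal R_+$ which decreases strictly along the flow in a punctured neighborhood. Let $\chi_+$ be a non-increasing cutoff function of $q$, equal to $1$ near $\mathcal R_+$, and let $\chi_-(\xi)=\chi_+(-\xi)$. Their supports can be taken arbitrarily small, and we take them disjoint. The orders
$$m=s+s_-\chi_--s_+\chi_+,\qquad s\in\mathbb R,\quad s_\pm\ge0,\tag{2.5}$$
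are non-increasing along the flow.

We quote the following from [GHV, Proposition 2.1, Theorems 3.1 and 3.3]. For the normal family see also [V1, §2] and [BVW, §5].

**Proposition 2.1.** *The following statements, and their anti-Feynman analogues, hold.*

(a) *Let $m,m'$ be Feynman orders for $l$. If $u\in H_b^{m',l}$ and $Lu\in H_b^{m-1,l}$, then $u\in H_b^{m,l}$. The same holds for $\hat N(\sigma)$ on $X$, with $l=-\operatorname{Im}\sigma$.*

(b) *Let $m$ be a Feynman order for all weights in a compact interval $J$. For $-\operatorname{Im}\sigma\in J$,*
$$\hat N(\sigma):\{a\in H^m(X):\hat N(0)a\in H^{m-1}(X)\}\to H^{m-1}(X)$$
*is a holomorphic Fredholm family. It is invertible for large $|\operatorname{Re}\sigma|$, and the inverse is then $O(|\sigma|^{-1})$ between the semiclassical spaces of orders $m-1$ and $m$.*

(c) *Let $\Lambda$ be the set of values of $-\operatorname{Im}\sigma$ at the poles of $\hat N(\sigma)^{-1}$. If $l\notin\Lambda$, and $m$ is a Feynman order with $m+l>\frac32$ on $\mathcal R_-$, then (2.4) is Fredholm.*

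By (a), the kernel $K_l$ of (2.4) is independent of $m$, and it decreases as $l$ increases. Using (2.5), its elements have b-wavefront set in $\mathcal R_+$ and lie in $H_b^{s,l}$ for all $s<\frac12-l$. Conversely, a solution in $H_b^{-\infty,l}$ with regularity above $\frac12-l$ at $\mathcal R_-$ lies in $K_l$. The corresponding facts hold on $X$. The family in (b) has index zero, so its poles are the points where it has a kernel.

The operator $L$ is its own transpose for the bilinear pairing $\int uw\,d\hat g$. The dual of $H_b^{m-1,l}$ for this pairing is $H_b^{m^*,-l}$, where $m^*(\xi)=1-m(-\xi)$ is a Feynman order for $-l$. Likewise $\hat N(\sigma)^t=\hat N(-\sigma)$, so $\Lambda=-\Lambda$. Finally $L\rho^{-c}=0$ and $\hat N(ic)1=0$. Hence $l_0=\operatorname{dist}(0,\Lambda)\le c$.

## 3. Causal structure and unique continuation

The main result of this section is Theorem 3.3. Most of the work lies in the following proposition.

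**Proposition 3.1.** *There is $f\in C^\infty(X)$ such that $\tau=x+f$ satisfies $G(d\tau,d\tau)>0$ on $\{v\ge0\}$.*

*Proof.* Let $C$ be a component of $\{v>0\}$. Its boundary is non-empty by non-trapping. Put $r=-\frac12\log v$. Completing the square gives
$$\hat g_\infty=v\big((dx-dr+A)^2-k\big),\qquad k=(dr-A)^2+\tilde g/v .\tag{3.1}$$
The Riemannian metric $k$ is asymptotically hyperbolic, with boundary defining function $e^{-r}$. So it is complete and has bounded geometry, and as $r\to\infty$
$$|dr|_k\to1,\qquad \nabla^2e^r=e^r(k+o(1)),\qquad |A|_k+|dA|_k\to0 .\tag{3.2}$$
Call a unit speed extremal of $\lambda\operatorname{length}(\gamma)-\int_\gamma A$ a *$\lambda$-geodesic*. The null geodesics of $v^{-1}\hat g_\infty$ with conserved momentum $\dot x-\dot r+A(\dot\gamma)=1$ project exactly onto the $1$-geodesics. By non-trapping, every $1$-geodesic therefore leaves every compact set.

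*Step 1: for some $\lambda_0<1$ there are no closed $\lambda$-geodesics with $\lambda\in[\lambda_0,1]$.*

By (3.2) we can choose $R$ so that on $\{r\ge R\}$ we have $dr\ne0$, and $e^r$ is strictly convex along $\lambda$-geodesics for all $\lambda\in[\frac12,1]$. A closed $\lambda$-geodesic must then lie in $Z=\{r\le R\}$. Every $1$-geodesic starting in $Z$ leaves $Z$. By compactness of the unit tangent bundle $SZ$, the same holds for $\lambda$ near $1$.

*Step 2: $\pi_1(C)=\pi_1(Z)$ is finite.*

By strict convexity the exit time from $SZ$ is continuous. The flow thus retracts $SZ$ onto the unit vectors over $\partial Z$ with $dr\ge0$, which form a disc bundle over $\partial Z$. On the universal cover we obtain a homotopy equivalence $S\tilde Z\simeq\partial\tilde Z$.

Since $\partial Z\neq\emptyset$, there is a unit vector field on $Z$. Its lifted graph meets each fiber of $S\tilde Z$ once, so $H_{n-2}(S\tilde Z;\mathbb Z_2)\ne0$. Also $S\tilde Z$ is connected. Hence $\partial\tilde Z$ is a connected $(n-2)$-manifold with non-zero top homology. It is therefore compact, and the cover is finite.

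*Step 3: if $\lambda_0<\lambda_1<1$, then $\int_\gamma A\le\lambda_1\operatorname{length}(\gamma)$ for every loop $\gamma$.*

Suppose that a loop $\gamma_1$ violates this. By Step 2 we may iterate it so that it is contractible, and we give it constant speed. On the complete Hilbert manifold $H^1(\mathbb R/\mathbb Z,C)$ consider
$$\ell_\lambda(\gamma)=\lambda\|\dot\gamma\|-\int_\gamma A,\qquad\lambda\in[\lambda_0,\lambda_1],$$
where $\|\cdot\|$ is the $L^2$ norm. The function $\|\dot\gamma\|$ is $1$-Lipschitz. Non-constant critical points of $\ell_\lambda$ are closed $\lambda$-geodesics, so there are none.

For short loops, Stokes' theorem and bounded geometry give $\int_\gamma A=O(\|\dot\gamma\|^2)$ uniformly. On the other hand $\ell_\lambda(\gamma_1)<0$. It follows that
$$\mu(\lambda)=\inf_\Gamma\max_\Gamma\ell_\lambda>0,$$
where $\Gamma$ runs over the paths from a fixed constant loop to $\gamma_1$.

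The function $\mu$ is monotone, so it is differentiable at some $\lambda\in(\lambda_0,\lambda_1)$. Fix this $\lambda$ and write $\mu=\mu(\lambda)$. For some $B$ and all small $h>0$ there is a path $\Gamma_h$ on which $\ell_\lambda\le\ell_{\lambda+h}\le\mu+Bh$. At the points of $\Gamma_h$ where $\ell_\lambda\ge\mu-h$ we have
$$\|\dot\gamma\|=(\ell_{\lambda+h}-\ell_\lambda)/h\le B+1 .$$

We claim that $\|d\ell_\lambda\|\ge\delta>0$ on the set $\mathcal B=\{\ell_\lambda\ge\mu/2,\ \|\dot\gamma\|\le B+2\}$. Otherwise take $\gamma_j\in\mathcal B$ with $d\ell_\lambda(\gamma_j)\to0$. Since $A$ is bounded, $\|\dot\gamma_j\|$ is bounded below. The first variation is
$$d\ell_\lambda(\gamma)\xi=\frac\lambda{\|\dot\gamma\|}\int\langle\nabla_t\xi,\dot\gamma\rangle\,dt-\int dA(\xi,\dot\gamma)\,dt .$$
If a subsequence stays in a compact set, we may assume that it converges uniformly, and weakly in $H^1$, to a loop $\gamma$. Testing with $\xi=\gamma_j-\gamma$ in a chart gives strong convergence. Then $\gamma$ is a non-constant critical point, which is impossible.

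Otherwise $\min r\circ\gamma_j\to\infty$, because the lengths are bounded. The fields $\xi_j=e^{-r(\gamma_j(0))}\nabla e^r$ along $\gamma_j$ are bounded in $H^1$. By (3.2), $d\ell_\lambda(\gamma_j)\xi_j$ is bounded below by a positive constant for large $j$. This proves the claim.

Now apply to $\Gamma_h$ the time-one flow of
$$-\psi(\ell_\lambda)\frac{\nabla\ell_\lambda}{1+\|\nabla\ell_\lambda\|},$$
where $0\le\psi\le1$ vanishes below $\mu/2$ and equals $1$ above $3\mu/4$. The endpoints do not move. A trajectory ending in $\{\ell_\lambda\ge\mu-h\}$ has stayed in $\mathcal B$, so $\ell_\lambda$ has dropped along it by at least $\delta^2/(1+\delta)$. For small $h$ this exceeds $(B+1)h$, which is impossible. The new path thus lies in $\{\ell_\lambda<\mu-h\}$, contradicting the definition of $\mu$.

*Step 4: construction of $\tau$.*

We use Mañé's potential, as in [CIPP]. Let $f_0(y)$ be the infimum of $\lambda_1\operatorname{length}-\int A$ over paths from a fixed point to $y$. It is finite by Step 3. By the triangle inequality it is locally Lipschitz, with $|df_0+A|_k\le\lambda_1$ almost everywhere. Mollifying in a locally finite cover gives a smooth $f_1$ with $\sup|df_1+A|_k<1$.

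By (3.1), $\tau_1=x-r-f_1$ has timelike differential over $C$. By (3.2), $r+f_1\to+\infty$ at $\partial C$.

By (2.2), $\tau_2=x+B_1v-B_2$ has timelike differential for $|v|\le\epsilon$ if $B_1$ is large and $\epsilon$ is small. Choose $B_2$ so that $\tau_1>\tau_2+1$ near $v=\epsilon$. Let $\varphi$ be smooth and convex, with $\varphi(s)=\max(s,0)$ for $|s|\ge1$. Put
$$\tau=\tau_1\quad(v\ge\epsilon),\qquad \tau=\tau_2+\varphi(\tau_1-\tau_2)\quad(0<v\le\epsilon).$$
Both $d\tau_j$ take the value $1$ on the timelike vector $\partial_x$. They therefore lie in the same convex cone, and so does $d\tau$. Finally $\tau=\tau_2$ near $\partial C$, so $\tau-x$ extends smoothly. Doing this on each component proves the proposition. ∎

Regard $\tau$ and $v|_X$ as functions on the collar. Let $D_\kappa$ be the part of
$$\{\tau>R,\ v>-\epsilon e^{-\kappa(\tau-R)}\}$$
lying near $\overline{C_-}$, where $\epsilon$ is small and $R$ is then large.

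**Lemma 3.2.** *Consider either $L$ on $D=D_0$, or $N(L)$ on $D=D_{1/2}$. Past directed causal curves starting in $\overline D$ enter $D$ at once and remain there. If a smooth solution $w$ satisfies $|w|+|dw|=O(e^{-j\tau})$ on $D$ for every $j$, then it vanishes on $D$.*

*Proof.* The function $\tau$ increases to the past. The lateral boundary has inward conormal $\omega=dv+\kappa v\,d\tau$, and by (2.2)
$$G(\omega,\omega)=-4(1-\kappa)v+O(v^2)>0,\qquad G(\omega,d\tau)=2+O(v)>0 .$$
For $\kappa=0$ and large $R$ these inequalities also hold for $\hat g=\hat g_\infty+O(e^{-x})$. This proves the first assertion.

Let $E(s)$ be the energy of $w$ on $D\cap\{\tau=s\}$ for the multiplier $\nabla\tau$, including the term $|w|^2$. The lateral boundary is a spacelike future boundary, so its flux can be dropped. All coefficients are bounded uniformly in $\tau$. Gronwall's inequality thus gives $E(s)\le e^{B(s'-s)}E(s')$ for $s'>s$, with a fixed $B$. Let $s'\to\infty$. ∎

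We use two further results. *Geroch's criterion* states that a closed acausal topological hypersurface which meets every inextendible null geodesic is a Cauchy surface [Ge], [ON, Chapter 14]. *Mazzeo's theorem* states that on an asymptotically hyperbolic manifold a function with $|\Delta a|\le B(|a|+|da|)$ is zero if it vanishes to infinite order at the boundary [Ma].

**Theorem 3.3.** *Every non-trapping Lorentzian scattering space is globally hyperbolic. Moreover:*

(a) *If $u\in C^\infty(M)$ vanishes to infinite order at $X$ and $Lu=0$, then $u=0$.*

(b) *If $a\in C^\infty(X)$ vanishes to infinite order at $S_-$, or at $S_+$, and $\hat N(\sigma)a=0$, then $a=0$.*

*Proof.* By Lemma 3.2 the hypersurface $\partial D_0\subset M^\circ$ is acausal. Every null geodesic crosses it, since it has one end at each of $S_\pm$. So it is a Cauchy surface. In (a), $u$ vanishes on $D_0$ by Lemma 3.2, and hence everywhere by uniqueness for the Cauchy problem.

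In (b) it suffices to treat $S_-$. By (3.1), on the caps $v\hat N(\sigma)$ is the Laplacian of $k$ plus a first order operator with $k$-bounded coefficients. Mazzeo's theorem gives $a=0$ on $C_-$. Then $e^{-i\sigma x}a$ and its derivatives decay faster than any exponential on $D_{1/2}$. By Lemma 3.2, $a=0$ near $\overline{C_-}$.

On $C_0$ the operator $\hat N(\sigma)$ is a wave operator with lower order terms. Its bicharacteristics are those of $L$ over $X$ which annihilate $\partial_x$. Over $S$, the only null covectors annihilating $\partial_x$ are the radial ones. These bicharacteristics therefore stay over $C_0$ and run between $S_-$ and $S_+$. By (2.2) and Geroch's criterion, a level set of $v$ close to $S_-$ is a Cauchy surface for $C_0$. Hence $a=0$ on $C_0$, and Mazzeo's theorem gives $a=0$ on $C_+$. ∎

## 4. Invertibility of the Feynman wave operator

### 4.1. The interval of weights

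We first remove the condition $m+l>\frac32$ from Proposition 2.1(c).

**Lemma 4.1.** *If $l\notin\Lambda$, then (2.4) is Fredholm for every Feynman order. Its range is the annihilator of $K_{-l}$.*

*Proof.* The spaces $K_{\pm l}$ are finite dimensional by Proposition 2.1(c). The range annihilates $K_{-l}$ by integration by parts. This is justified by b-regularizers, whose commutators with $L$ tend strongly to zero from $H_b^{m,l}$ to $H_b^{m-1,l}$.

Conversely, let $f\in H_b^{m-1,l}$ annihilate $K_{-l}$. Put $m_1=m-s_+\chi_+$ with $s_+$ large. Then Proposition 2.1(c) applies to $(m_1^*,-l)$. For $w\in C_c^\infty(M^\circ)$ it gives
$$\Big|\int fw\,d\hat g\Big|\lesssim\inf_{w_0\in K_{-l}}\|w-w_0\|_{H_b^{m_1^*,-l}}\lesssim\|Lw\|_{H_b^{m_1^*-1,-l}} .$$
By Hahn–Banach, $f=Lu$ with $u\in H_b^{m_1,l}$. By Proposition 2.1(a), $u\in H_b^{m,l}$. ∎

**Lemma 4.2.** *Let $b>0$, and suppose that $K_l=0$ for $|l|<b$. Then $l_0\ge b$, and (2.4) is invertible for $|l|<b$ and every Feynman order.*

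*Proof.* Lemma 4.1 gives invertibility for $l\in(-b,b)\setminus\Lambda$. Suppose that $\sigma$ is a pole with $\nu=-\operatorname{Im}\sigma\in(-b,b)$, and let $a\neq0$ be a null vector. Choose $l_1<\nu<l_2<l_1+1$ with $l_1,l_2\in(-b,b)\setminus\Lambda$. Put $w=\psi(\rho)\rho^{i\sigma}a$, where $\psi$ is a cutoff to a thin collar.

Since $\operatorname{WF}(a)\subset\operatorname{supp}\chi_+$, the b-wavefront set of $w$ at weight $l_1$ misses $\operatorname{supp}\chi_-$. Hence $w\in H_b^{m+1,l_1}$ for some $m=s+s_-\chi_-$ which is a Feynman order for both weights. It follows that
$$Lw=(L-N(L))w+[N(L),\psi]\rho^{i\sigma}a\in H_b^{m-1,l_2}.$$
Solve $Lw'=Lw$ with $w'\in H_b^{m,l_2}$. Then $w-w'\in K_{l_1}=0$. This is a contradiction, since $w\notin H_b^{-\infty,l_2}$. ∎

Call $\sigma$ a *bound frequency of $X$* if $\operatorname{Im}\sigma\le0$ and $\hat N(\sigma)$ has a non-zero null vector in $C^\infty(X)$. Bound frequencies of $C_\pm$ are defined in the same way, using $C^\infty(\overline{C_\pm})$.

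The first assertion of the next lemma is due to Vasy and Wrochna [VW]. We give a commutator proof which also applies on $X$.

**Lemma 4.3.** *We have $K_0\subset H_b^{\infty,0}$. The only possible real pole of $\hat N(\sigma)^{-1}$ is $\sigma=0$, and its null vectors are smooth.*

*Proof.* Let $u\in K_0$, so that $u\in H_b^{1/4,0}$ and $\operatorname{WF}_b(u)\subset\mathcal R_+$. Using a quantization with $\operatorname{Op}(1)=\operatorname{Id}$, put
$$A_\epsilon=\operatorname{Op}\big(\varphi_\epsilon(\langle\xi\rangle)\big),\qquad\varphi_\epsilon(s)=\int_0^st^{-1/2}(1+\epsilon t)^{-4}\,dt .$$
This family is bounded in $\Psi_b^{1/2}$. For $\epsilon>0$ it is a constant plus an operator of order $-\frac72$. We may therefore integrate by parts to get $\langle[A_\epsilon,L]u,u\rangle=0$.

The principal symbol of $i[A_\epsilon,L]$ is $\varphi_\epsilon'H_p\langle\xi\rangle$, and $H_p\langle\xi\rangle\gtrsim\langle\xi\rangle^2$ near $\mathcal R_+$ by (2.3). Thus
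$$i[A_\epsilon,L]=B_\epsilon^*B_\epsilon+E_\epsilon+F_\epsilon .$$
Here $B_\epsilon$ has symbol $\chi_+(\varphi'_\epsilon H_p\langle\xi\rangle)^{1/2}$. The family $E_\epsilon$ is bounded in $\Psi_b^{3/2}$ and microsupported away from $\mathcal R_+$, and $F_\epsilon$ is bounded in $\Psi_b^{1/2}$.

So $\|B_\epsilon u\|$ is bounded, and letting $\epsilon\to0$ gives $u\in H_b^{3/4,0}$. Now $u$ also lies in an anti-Feynman space, whence $\operatorname{WF}_b(u)\subset\mathcal R_+\cap\mathcal R_-=\emptyset$.

For real $\sigma$ the operator $\hat N(\sigma)$ is formally self-adjoint, and the same argument shows that a null vector $a$ is smooth. Suppose that $\sigma\ne0$, and put $w=e^{-i\sigma x}a$. The field $J=\operatorname{Im}(\bar w\nabla w)$ is independent of $x$ and divergence free for $\hat g_\infty$. By (2.2), $Jv=-2\sigma|a|^2$ on $S$. The divergence theorem on $(\mathbb R/\mathbb Z)\times\overline{C_-}$ gives $a|_{S_-}=0$.

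Again by (2.2), $\hat N(\sigma)$ equals $-4(v\partial_v^2+(1+i\sigma)\partial_v)$ plus terms which do not lower the order of vanishing at $S$. Since $j(j+i\sigma)\ne0$ for $j\ge1$, all Taylor coefficients of $a$ at $S_-$ vanish. Theorem 3.3(b) gives $a=0$. ∎

**Theorem 4.4.** *The invertibility of (2.4) does not depend on the Feynman order. The set $I(g)$ of weights for which it holds is either empty or equal to $(-l_0,l_0)$. It is non-empty if and only if $0$ is not a bound frequency of $X$ and $L$ is injective on $H_b^{\infty,0}$.*

*Proof.* By Lemma 4.3 the last condition says that $l_0>0$ and $K_0=0$.

The difference $\rho^{-s}L\rho^s-L$ is $O(s)$ in $\mathrm{Diff}_b^1$. For fixed $m$, a small change of weight is therefore a small bounded perturbation of (2.4). So invertibility is an open condition on $l$, and the index is locally constant off $\Lambda$.

Suppose that (2.4) is invertible for one pair $(m,l)$. Then it is invertible for some $l'\notin\Lambda$ with $|l'|>|l|$. Lemma 4.1 gives $K_{-|l'|}=0$. Hence $K_0=0$, and $l_0\ge|l'|>|l|$ by Lemma 4.2.

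Conversely, suppose that $l_0>0$ and $K_0=0$. The index $\dim K_l-\dim K_{-l}$ is constant on $(-l_0,l_0)$, and hence zero. For $0\le l<l_0$ we have $K_l\subset K_0=0$, so $K_{-l}=0$ as well. Now apply Lemma 4.2. ∎

### 4.2. A criterion at infinity

The next condition involves neither the interior of $M$ nor the region $C_0$.

**Theorem 4.5.** *If $C_+$ and $C_-$ have no common bound frequency, then $I(g)\neq\emptyset$.*

*Remark.* Suppose that $\alpha=\frac12dv$ on a cap, as for $g_0$. By (3.1), $g_\infty=ds^2-s^2k$ there, with $s=e^x\sqrt v$. The equation $\hat N(\sigma)a=0$ becomes
$$\Delta_k\phi=(c^2+\sigma^2)\phi,\qquad\phi=v^{(c+i\sigma)/2}a .$$
A bound frequency with $\operatorname{Im}\sigma<0$ thus gives an $L^2$ eigenvalue of $\Delta_k\ge0$, and the bound frequency $0$ gives a threshold resonance. Other real values are excluded by the flux argument in Lemma 4.3 and Mazzeo's theorem.

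*Proof.* By Theorem 3.3(b), a non-zero smooth null vector on $X$ is non-zero on both caps. So $X$ has no bound frequency. By Theorem 4.4 it remains to show that $L$ is injective on $H_b^{\infty,0}$.

Let $u\in H_b^{\infty,l}$ with $l\ge0$ and $Lu=0$. For a collar cutoff $\psi$, we have $f=N(L)(\psi u)\in H_b^{\infty,l+1}$. The Mellin transforms $\hat u$ of $\psi u$ and $\hat f$ of $f$ are holomorphic for $\operatorname{Im}\sigma>-l$ and $\operatorname{Im}\sigma>-l-1$ respectively. They take values in $C^\infty(X)$ and decay rapidly in $\operatorname{Re}\sigma$.

For $-l<\operatorname{Im}\sigma<1$ we have $\hat u=\hat N(\sigma)^{-1}\hat f$, both with the Feynman inverse and with the anti-Feynman inverse. The two resulting meromorphic continuations to $\operatorname{Im}\sigma>-l-1$ agree as distributions.

Given $s$, we can take the Feynman order to be at least $s$ outside $\operatorname{supp}\chi_+$, and the anti-Feynman order to be at least $s$ outside $\operatorname{supp}\chi_-$. The continuation is therefore meromorphic with values in every $H^s(X)$. It decays rapidly in $\operatorname{Re}\sigma$ by Proposition 2.1(b).

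The leading Laurent coefficient at a pole would be a smooth null vector with $\operatorname{Im}\sigma\le0$. So there are no poles, and shifting the contour gives $u\in H_b^{\infty,l+1/2}$. By iteration $u$ vanishes to infinite order at $X$. Theorem 3.3(a) gives $u=0$. ∎

### 4.3. Generic invertibility

For $h\in C^\infty(M;\mathbb R)$, the metric $e^{2h}g$ has the form (2.1), with $v,\alpha,\tilde g$ multiplied by $e^{2h}$. It has the same unparametrized bicharacteristics and the same Feynman orders as $g$. Its operator is
$$e^{-(c+2)h}(L-W_h)e^{ch},\qquad W_h=\rho^{-2}\big(c\,\Box_gh+c^2|dh|_g^2\big)\in C^\infty(M).\tag{4.1}$$

**Theorem 4.6.** *The set of $h$ with $I(e^{2h}g)\ne\emptyset$ is open and dense in $C^\infty(M;\mathbb R)$. If $l_0(g)>0$, it contains arbitrarily small elements of $C_c^\infty(M^\circ)$.*

*Proof.* Openness follows from (4.1). For density we use two observations.

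First, let $P_s$ be a $C^1$ family of Fredholm operators with $\dim\ker P_s\ge\dim\ker P_0$ for small $s$. Then $P_0'\ker P_0\subset\operatorname{Ran}P_0$. Indeed, a fixed projection onto $\ker P_0$ is injective on $\ker P_s$, and hence bijective. So each $u\in\ker P_0$ is a limit of elements $u_s\in\ker P_s$. Then $P_0u_s/s\to-P_0'u$, and the range is closed.

Second, suppose that a real function $w$ solves $\Box w=0$ and $\Box w^2=0$ for some Lorentzian metric. Then $|dw|^2=0$, so $\nabla_{\nabla w}\nabla w=0$. Through each point where $dw\neq0$ there is thus an inextendible null geodesic on which $w$ is constant.

In a given open subset of the conformal class, choose $g$ to minimize $\dim\ker\hat N(0)$. Suppose that this kernel is non-zero. By Lemma 4.3 it contains a smooth real function $a\ne0$. The first observation, applied to $\hat N(0)-W_{sh}|_X$, shows that $w=e^{-cx}a$ satisfies
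$$\int_{[0,1]\times X}w^2\,\Box_{g_\infty}h\;dg_\infty=0\qquad\text{for all }h\in C^\infty(X;\mathbb R).$$
In Green's formula the terms at $x=0$ and $x=1$ cancel by homogeneity. So $\Box_{g_\infty}w^2=0$.

Where $a\ne0$ we have $dw\ne0$. Hence $w$ is a non-zero constant along some inextendible null geodesic of $g_\infty$, and $x$ is bounded above along it. This contradicts non-trapping and (2.3). Therefore $l_0(g)>0$.

Now let $l_0(g)>0$. Conformal changes by $h\in C_c^\infty(M^\circ)$ do not affect $l_0$. Among those lying in the given open set, choose one which minimizes $\dim K_0$, and call the metric $g$ again.

If $K_0\ne0$, take a real $u\ne0$ in $K_0\subset H_b^{\infty,0}$, and put $w=\rho^cu$. The first observation and Lemma 4.1 give $\int w^2\,\Box_gh\,dg=0$ for all $h\in C_c^\infty(M^\circ)$. So $\Box_gw^2=0$. Since $w\to0$ at $X$, there is a point where $w\ne0$ and $dw\ne0$. The second observation now contradicts the escape of null geodesics to $X$. Hence $K_0=0$, and Theorem 4.4 applies. ∎

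## 5. Large perturbations of Minkowski space

From now on $M$ is the radial compactification of $\mathbb R^n$. We use two facts about $g_0$ from [GHV, Theorem 4.3, Corollary 4.4, Proposition 4.7]. Its exceptional set is $\Lambda=\pm(c+\mathbb N_0)$, and its index at the weight $-c-\frac12$ is $1$.

**Theorem 5.1.** *If $g_1$ is a non-trapping Lorentzian scattering metric which agrees with $g_0$ at $X$, then $I(g_1)=(-c,c)$. Moreover $K_{-c-1/2}(g_1)=\mathbb C\rho^{-c}$.*

*Proof.* The normal family is that of $g_0$, so $l_0=c$ and $X$ has no real bound frequency. The caps are hyperbolic spaces, which have no $L^2$ eigenvalues. So $X$ has no bound frequency at all. The proof of Theorem 4.5 gives $I(g_1)=(-c,c)$.

Put $l_1=-c-\frac12$. For $g_0$ we have $K_{-l_1}=0$, so the index gives $K_{l_1}(g_0)=\mathbb C\rho^{-c}$.

Let $u\in K_{l_1}(g_1)$. Its wavefront set lies in $\mathcal R_+$, so $u\in H_b^{m+1,l_1}$ for some $m$ which is a Feynman order of $g_0$ for both $l_1$ and $l_1+1$. Then
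$$L_{g_0}u=(L_{g_0}-L_{g_1})u\in H_b^{m-1,l_1+1}.$$
Since $|l_1+1|<c$, we can solve $L_{g_0}u'=L_{g_0}u$ with $u'\in H_b^{m,l_1+1}$. Thus $u-u'\in\mathbb C\rho^{-c}$. It follows that $u'\in K_{l_1+1}(g_1)=0$. ∎

An sc-metric $g$ near $g_1$ need not have the form (2.1). As in [GHV], its Feynman problem is posed using the radial sets of $g_1$. Fix $\chi_\pm$ and $\eta>0$. Call $(m,l)$ *stable* if $m$ has the form (2.5) and $\pm(m+l-\frac12)\le-\eta$ on $\mathcal R_\pm$.

The commutator estimates behind Proposition 2.1 rest on strict inequalities over compact sets, and they persist under perturbation; see [V1, §2.7] and [GHV, Remarks 3.4 and 3.7, proof of Theorem 3.6]. We use this in two forms.

- For all sc-metrics in a neighborhood of $g_1$, Proposition 2.1 holds for stable pairs with $|l|\le c+1$, with $\frac32+2\eta$ in place of $\frac32$.
- Fix a stable pair satisfying this stronger inequality, with $l\notin\Lambda(g_1)$. There are $m'<m$ and $l'<l$ such that, uniformly for $g$ near $g_1$,
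$$\|u\|_{H_b^{m,l}}\lesssim\|L_gu\|_{H_b^{m-1,l}}+\|u\|_{H_b^{m',l'}} .\tag{5.1}$$

Starting from a stable pair, the proofs of Lemmas 4.1 and 4.2 use only stable pairs. These lemmas therefore hold for such $g$, with $|l|\le c+1$.

**Theorem 5.2.** *Let $g_1$ be as in Theorem 5.1, and let $\eta>0$. There is a $C^\infty$ neighborhood $\mathcal U$ of $g_1$ in the space of sc-metrics with the following property. For $g\in\mathcal U$ and every stable pair $(m,l)$, the map (2.4) is invertible if and only if $|l|<c$.*

*Proof.* For every sc-metric, $\rho^{-c}$ lies in the kernel if $l<-c$, and it annihilates the range if $l>c$. Invertibility is open in $l$, so it fails for $|l|\ge c$.

With $l_1=-c-\frac12$, we claim that $K_{l_1}(g)=\mathbb C\rho^{-c}$ for $g$ near $g_1$. Otherwise there are $g^{(j)}\to g_1$ and unit vectors $u_j\in K_{l_1}(g^{(j)})$ orthogonal to $\rho^{-c}$ in $H_b^{m,l_1}$, where $m$ is as in (5.1). A subsequence converges weakly, and it converges strongly in $H_b^{m',l'}$. The limit is non-zero by (5.1). It lies in $K_{l_1}(g_1)$ and is orthogonal to $\rho^{-c}$, contradicting Theorem 5.1.

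Since $\rho^{-c}\notin H_b^{-\infty,l}$ for $l>-c$, the claim gives $K_l(g)=0$ for $|l|<c$. Apply Lemma 4.2 with $b=c$. ∎

## 6. Conformally flat examples

Write $z=(t,z')$ and $g_0=dt^2-|dz'|^2$. For a positive $\Phi\in C^\infty(M)$, the metric $g=\Phi^{1/c}g_0$ is a non-trapping Lorentzian scattering metric, as noted in §4.3. The equation $\Box_gw=0$ says that $\Phi\,dw$ is divergence free for $g_0$.

Both examples below come from one identity. Put $T=t^2$ and $R=|z'|^2$. For constants $\varepsilon\ge0$, $\kappa>0$ and $\mu$, let
$$Q=\varepsilon+T+\kappa R,\qquad\beta=\beta_1dT+\beta_2dR,$$
$$\beta_1=(n-1)Q-\mu\kappa R,\qquad\beta_2=Q-\mu T .$$
The dual vector field is $\beta^\sharp=2\beta_1t\partial_t-2\beta_2z'\cdot\partial_{z'}$. Direct differentiation gives
$$\operatorname{div}\beta^\sharp=2(\mu+2)\big((n-1)T-\kappa R\big),\qquad\beta^\sharp Q=4Q\big((n-1)T-\kappa R\big).$$
Hence
$$\operatorname{div}\big(Q^{-1-\mu/2}\beta^\sharp\big)=0 .\tag{6.1}$$

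**Proposition 6.1.** *Both obstructions in Theorem 4.4 occur, in every dimension $n\geq3$, for metrics conformal to $g_0$.*

*Proof.* *A smooth kernel.* Take $\varepsilon=1$ and
$$\max(n-1,c+2)<\mu<n,\qquad\kappa=\frac{\mu-1}{\mu-n+1}.$$
Then $\beta=dU$, where
$$U=1+(n-1)T+R+\tfrac{n-1}2T^2-(\mu-1)TR+\tfrac\kappa2R^2 .$$
The quadratic part is positive definite, since $n-1>\mu-1$ and $\kappa>\mu-1$. So $\Phi=(U/Q^2)^{(\mu+2)/4}$ is smooth and positive on $M$.

For $w=U^{-(\mu-2)/4}$ we have
$$\Phi\,dw=-\tfrac{\mu-2}4\,Q^{-1-\mu/2}\beta ,$$
and thus $\Box_gw=0$ by (6.1). Finally $\rho^{-c}w\in\rho^{\mu-2-c}C^\infty(M)\subset H_b^{\infty,0}$. Up to constant factors, the example in the introduction is the case $n=4$, $\mu=\frac72$.

*A pole at zero.* Take $\varepsilon=0$, $\kappa=n-1$ and $\mu=c+2<n$. Then
$$P=T\beta_1+R\beta_2=(n-1)(T-R)^2+n(n-\mu)TR$$
is positive on the punctured closed quadrant $T,R\ge0$.

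The form $\beta/P$ is dilation invariant, and it takes the value $1$ on $T\partial_T+R\partial_R$. In two variables, Cartan's formula then shows that it is closed. So $\beta/P=d\log U$ on a sector containing the quadrant, with $U$ positive and homogeneous of degree one in $(T,R)$.

Put $w=U^{-c/2}$ and $\Phi=PQ^{-1-\mu/2}U^{c/2}$. These functions are smooth and positive on $\mathbb R^n\setminus0$, and homogeneous in $z$ of degrees $-c$ and $0$ respectively. Moreover $\Phi\,dw=-\frac c2Q^{-1-\mu/2}\beta$. Modify $\Phi$ near the origin to make it smooth and positive. By (6.1), $\Box_{g_\infty}w=0$. Thus $|z|^cw$ is a smooth null vector of $\hat N(0)$. ∎

**Theorem 6.2.** *For every $b\in[0,c]$ there is $h\in C^\infty(M;\mathbb R)$ with $I(e^{2h}g_0)=(-b,b)$.*

*Proof.* Let $e^{2h}g_0$ be the second example above. It has $l_0=0$, which settles the case $b=0$.

We claim that $s\mapsto l_0(e^{2sh}g_0)$ is continuous on $[0,1]$. By (4.1), the relevant poles are those of the inverse of $\hat N_{g_0}(\sigma)-W_{sh}|_X$ in the strip $|\operatorname{Im}\sigma|\le c+1$. By the bound in Proposition 2.1(b), they lie in a compact set independent of $s$.

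Invertibility is an open condition, so a limit of poles is a pole. Conversely, surround a pole for $s=s_0$ by a small circle free of poles. On this circle the inverses are uniformly bounded for $s$ near $s_0$. If the disc contained no pole along a sequence $s\to s_0$, the maximum principle would bound the inverses at its center. The operator at $s_0$ would then be invertible there, a contradiction. This proves the claim.

The function takes the value $c$ at $s=0$ and the value $0$ at $s=1$, so it attains every $b\in(0,c]$. By Theorem 4.6, a further compactly supported conformal change makes $I$ non-empty without changing $l_0=b$. Theorem 4.4 then gives $I=(-b,b)$. ∎
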